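\documentclass[a4paper,10pt]{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}
\title{An elementary proof of Arnold diffusion\\ for a complete family of perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delshams and Schaefer showed that a pendulum and a rotor, coupled by a small perturbation
$\varepsilon\cos q\,(a_{00}+a_{10}\cos\varphi+a_{01}\cos s)$, have trajectories along which the
action of the rotor goes from $-I^*$ to $I^*$ whenever $a_{10}a_{01}\neq0$.
We give a short and self-contained proof of this theorem.
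The trajectory is assembled from long arcs, and one application of the Brouwer fixed point theorem
both produces the arcs and removes the corners between them.
No invariant manifolds, scattering maps or shadowing lemmas are used.
A single argument covers both signs of the pendulum and all values of $a_{10}/a_{01}$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove by elementary means the global instability of the Hamiltonian
\begin{equation}\label{eq:H}
H_\varepsilon=\sigma\left(\frac{p^2}{2}+\cos q-1\right)+\frac{I^2}{2}
+\varepsilon\cos q\,\bigl(a_{00}+a_{10}\cos\varphi+a_{01}\cos s\bigr),\qquad \sigma=\pm1,
\end{equation}
where $p,I\in\mathbb{R}$, the variables $q,\varphi,s$ are angles, and $\dot s=1$.
This system is \emph{a priori unstable} in the terminology of \cite{CG}: when $\varepsilon=0$ it
splits into a rotor, whose action $I$ is conserved, and a pendulum with a hyperbolic equilibrium.
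As in Arnold's example \cite{Arnold}, the question is whether an arbitrarily weak coupling can move
$I$ by a prescribed amount. The answer is the main theorem of Delshams and Schaefer
\cite[Theorem~1]{DS17}.

\begin{theorem}\label{thm:main}
Let $a_{10}a_{01}\neq0$ in Hamiltonian \eqref{eq:H}. For every $I^*>0$ there is $\varepsilon^*>0$
such that, whenever $0<|\varepsilon|<\varepsilon^*$, some trajectory satisfies
\[
I(0)\le -I^*<I^*\le I(T)\qquad\text{for some }T>0 .
\]
\end{theorem}

\begin{remark}
In \cite{DS17} the coefficient $a_{00}$ is fixed and the threshold is written
$\varepsilon^*(I^*,a_{10},a_{01})$. Our proof gives
$\varepsilon^*=\min\{\varepsilon_0,1/(2|a_{00}|)\}$, with $\varepsilon_0$ depending only on
$I^*,a_{10},a_{01}$. The second bound keeps the term $\varepsilon a_{00}\cos q$ from cancelling the
potential of the pendulum. Such a bound is implicit in treating that term as a perturbation.
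\end{remark}

The proof in \cite{DS17}, like that of its extension to two arbitrary independent harmonics
\cite{DS18}, follows the geometric method of \cite{DLS}. One starts from a normally hyperbolic
invariant manifold and its stable and unstable foliations, finds transverse homoclinic manifolds,
and expands the associated scattering maps in $\varepsilon$. One then builds a pseudo-orbit, which
requires following the domains of these maps as $I$ and $\mu=a_{10}/a_{01}$ vary, and finally applies
a shadowing theorem. The results of Gidea, de la Llave and Seara \cite{GLS} give the most economical
version of this route known to us. They dispense with the analysis of the inner dynamics, but they
still rest on the invariant manifolds, the scattering map and a shadowing lemma.

The proof below uses Brouwer's theorem, basic facts on ordinary differential equations and one
classical Fourier integral. We consider \emph{broken orbits}, made of solutions that last a very long
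time and meet, with jumps in the velocities, when the pendulum passes through $q=\pi$.
There are three steps.
\begin{enumerate}
\item The system is reversible, so it is enough to go from $I=0$ to $I\geq I^*$ along a symmetric
solution. This settles the crossing of the resonance $I=0$ (Section~\ref{sec:system}).
\item The number of turns made by the rotor on a long arc determines its energy. We raise this
energy by only $\Oo(\varepsilon^2)$ from one arc to the next. The two jumps at a corner
$(\varphi_k,t_k)$ are then governed by $\sin\varphi_k$ and $\sin t_k$, whatever the value of $\mu$
(Section~\ref{sec:dynamics}).
\item These sines change sign across a square of side $\pi$, so Brouwer's theorem makes all the
jumps vanish (Section~\ref{sec:diffusion}).
\end{enumerate}

Broken orbits with long arcs and corners on $q=\pi$ are due to Bessi \cite{Bessi}; see the account in
\cite{Bernard} and the example in \cite{KL}. The work closest to ours is that of Berti, Biasco and
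Bolle \cite{BBB}, who construct such arcs by a contraction argument and remove the corners by
minimizing the action. They work with a convex Hamiltonian, which here means $\sigma=1$, and for a
perturbation like ours their theorem keeps $I$ away from the resonance $I=0$.
We replace minimization by sign conditions of Poincar\'e--Miranda type. Topological conditions of
this kind also underlie the correctly aligned windows of \cite{GL,GLS}, and shooting was used to
bypass invariant manifolds for a forced pendulum by Hastings and McLeod \cite{HM}.
The inner first integral $F$ and the Melnikov integral are those of \cite{DS17}, and the use of
symmetric orbits in reversible systems is classical. What we add is the way these ideas are combined:
the arcs need not be unique or depend continuously on their endpoints, so that no estimate of
derivatives with respect to the data is needed.

The paper \cite{DS17} also describes the bifurcations of the scattering maps and estimates the time
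of diffusion along special paths. These are separate results and we do not recover them. Our
trajectories are much slower than the ones found there.

\section{The system}\label{sec:system}

We take $s=t$ and regard $q$ and $\varphi$ as real variables. Translating $\varphi$ by $\pi$ changes
the sign of $a_{10}$ and nothing else, so we may assume that
\[
\delta:=-\varepsilon a_{10}>0 .
\]
Since $\dot q=\sigma p$ and $\dot\varphi=I$, Hamilton's equations read
\begin{equation}\label{eq:sys}
\ddot q=(\kappa^2+\delta G)\sin q,\qquad \ddot\varphi=-\delta\cos q\,\sin\varphi,\qquad
G=a\cos\varphi+b\cos t,
\end{equation}
with $\kappa=\sqrt{1+\sigma\varepsilon a_{00}}$, $a=-\sigma$ and $b=-\sigma a_{01}/a_{10}\neq0$.
We assume $|\varepsilon a_{00}|\le 1/2$ and $\delta$ small, so that
\[
1/2\le\kappa^2\le 3/2,\qquad 1/4\le\kappa^2+\delta G\le2,\qquad |\dot I|\le\delta .
\]
Throughout, $\Oo(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$. They depend on $I^*$ and $|b|$ and are
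uniform in everything else.

System \eqref{eq:sys} is invariant under $(q,\varphi,t)\mapsto(-q,\varphi,-t)$. By uniqueness,
\begin{equation}\label{eq:rev}
q(0)=I(0)=0\quad\Longrightarrow\quad q(-t)=-q(t)\ \text{ and }\ I(-t)=-I(t).
\end{equation}

We shall follow the three functions
\[
w=1-\cos q,\qquad F=\frac{I^2}{2}-\delta(1+\cos\varphi),\qquad
E=\frac{\dot q^2}{2}-(\kappa^2+\delta G)\,w-aF .
\]
Differentiating along \eqref{eq:sys} we get
\begin{equation}\label{eq:dots}
\dot F=\delta\, I\,w\sin\varphi,\qquad\qquad \dot E=\delta\, b\,w\sin t .
\end{equation}
Thus each harmonic of the perturbation drives one of the two energies, and both energies are almost
constant while the pendulum is near $q=0$.

\section{The inner and the outer dynamics}\label{sec:dynamics}

\subsection{Arcs}

Put $L=\delta^{-1/4}$.

\begin{definition}
An \emph{arc} is a solution of \eqref{eq:sys} on an interval $[\alpha,\beta]$ of length at least
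$1/\delta$, along which $q$ is nondecreasing, with $q(\alpha)=-\pi$ and $q(\beta)=\pi$.
Its \emph{core} is the interval $[\alpha+L,\beta-L]$.
\end{definition}

\begin{lemma}\label{lem:arc}
Consider an arc. Let $m$ be a zero of $q$ and let $d(t)=\min\{t-\alpha,\beta-t\}$.
\begin{itemize}
\item[a)] $0\le\dot q(m)\le2\pi/(\beta-\alpha)$, and
$\dot q^2/2=(\kappa^2+\Oo(\delta))\,w+\Oo(\delta^2)$.
\item[b)] $w\le5e^{-d/2}$. In particular $\int_\alpha^\beta w\,dt\le20$, and
$E+aF=\Oo(\delta^2)$ on the core.
\item[c)] If $I=\Oo(1)$ at one instant, then $I=\Oo(1)$ on the whole arc, and $F$ varies by
$o(\delta^2)$ on the core.
\end{itemize}
\end{lemma}

\begin{proof}
The derivative of $\dot q^2/2$ is $(\kappa^2+\delta G)\dot w$, and $w$ is monotone on each side of
$m$. Hence
\[
\dot q^2/2=\dot q(m)^2/2+c\,w,\qquad\text{where } c=c(t)=\kappa^2+\Oo(\delta)\ \text{ and }\ c\ge1/4 .
\]
It follows that $\dot q\ge\dot q(m)$, so that $\dot q(m)\le2\pi/(\beta-\alpha)\le2\pi\delta$.
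This proves a).

It also follows that $\dot q\ge|\sin(q/2)|\ge|q|/\pi$. Integrating this inequality on $[t,\beta]$ if
$t\ge m$, and on $[\alpha,t]$ if $t\le m$, we get $|q|\le\pi e^{-d/\pi}$. Then
$w\le q^2/2\le5e^{-d/2}$. By a), $E+aF=\Oo(\delta w)+\Oo(\delta^2)$, which gives the rest of b).

For c), let $M$ be the maximum of $|I|$ on the arc. By \eqref{eq:dots} and b), $F$ varies by at most
$20\delta M$. Since $|F-I^2/2|\le2\delta$, we obtain $M^2\le\Oo(1)+40\delta M$, and so $M=\Oo(1)$.
On the core, $F$ varies by at most $20\delta Me^{-L/2}=o(\delta^2)$.
\end{proof}

\subsection{Inner dynamics: the energy levels}

On the invariant set $q=\dot q=0$ the rotor obeys $\ddot\varphi=-\delta\sin\varphi$. This equation
has the first integral $F$, and $F=0$ is its separatrix. We are going to climb through the levels
$F=k\delta^2$, $0\le k\le N$, where
\[
N=1+\left\lceil (I^*)^2/(2\delta^2)\right\rceil .
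\]
For $1\le k\le N$ the upper branch of the level $F=k\delta^2$ is $I=\omega_k(\varphi)$, and the time
needed to reach $\varphi$ from $0$ along it is $u_k(\varphi)$, where
\[
\omega_k(\varphi)=\sqrt{2k\delta^2+2\delta(1+\cos\varphi)},\qquad
u_k(\varphi)=\int_0^\varphi\frac{dx}{\omega_k(x)} .
\]
Notice that $\delta\le\omega_k=\Oo(1)$.

The solution with $(q,\dot q,\varphi,I)=(0,0,-\pi+\delta,0)$ at $t=0$ has $q\equiv0$, and its angle
$\varphi$ swings up to $\pi-\delta$. By continuous dependence on the data, we can fix a duration
$D\in2\pi\mathbb{N}$, $D\ge\delta^{-4}$, so large that
\begin{equation}\label{eq:D}
(q,\dot q,\varphi,I)(0)=(0,v,-\pi+\delta,0),\quad |v|\le2\pi/D
\quad\Longrightarrow\quad \max_{[0,D/2]}\varphi>\pi/2 .
\end{equation}
Counting the complete turns made in time $D$ on each level, we define
\[
\Phi_1=0,\qquad \Phi_{k+1}=\Phi_k+2\pi\left\lfloor D/u_k(2\pi)\right\rfloor\quad(1\le k\le N).
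\]

\begin{definition}\label{def:broken}
Let $|t_k-kD|\le\pi/2$ and $|\varphi_k-\Phi_k|\le\pi/2$ for $1\le k\le N+1$, and put $t_0=-t_1$.
A \emph{broken orbit} is a sequence of arcs $\gamma_k$, defined on $[t_k,t_{k+1}]$ for $0\le k\le N$,
such that
\begin{itemize}
\item on $\gamma_0$ we have $q(0)=I(0)=0$, $\ \varphi(0)\in[-\pi,-\pi+\delta]$ and
$\max_{[0,t_1]}\varphi=\varphi_1$;
\item on $\gamma_k$, $k\ge1$, we have $\varphi(t_k)=\varphi_k$ and $\varphi(t_{k+1})=\varphi_{k+1}$.
\end{itemize}
We write $f(t_k^-)$ and $f(t_k^+)$ for the values of a quantity $f$ at time $t_k$ on $\gamma_{k-1}$
and on $\gamma_k$, and $[f]_k=f(t_k^+)-f(t_k^-)$ for its jump.
\end{definition}

\begin{lemma}\label{lem:levels}
Every broken orbit has the following properties.
\begin{itemize}
\item[a)] $I=\Oo(1)$ on $\gamma_k$, and $F=k\delta^2+o(\delta^2)$ on its core. If $k\ge1$, then $I>0$
on the core.
\item[b)] $\varphi(t_k^\pm)=\varphi_k$ and $I(t_k^\pm)\ge\sqrt\delta$ for $1\le k\le N$.
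\end{itemize}
\end{lemma}

\begin{proof}
a) On $\gamma_0$ we have $I(0)=0$ and $F(0)=\Oo(\delta^3)$, so the claim follows from
Lemma~\ref{lem:arc}\,c).

Let $k\ge1$. Since $0\le\Phi_{k+1}-\Phi_k\le D\max\omega_k$, the mean value of $I$ on $\gamma_k$ is
$\Oo(1)$, and Lemma~\ref{lem:arc}\,c) applies again. Hence the values of $\varphi$ at the two ends of
the core are $\Phi_k+\Oo(L)$ and $\Phi_{k+1}+\Oo(L)$. Now $0<u_k'\le1/\delta$ and
\[
u_k(\Phi_{k+1})-u_k(\Phi_k)=\left\lfloor D/u_k(2\pi)\right\rfloor u_k(2\pi)=D+\Oo(1/\delta).
\]
So $u_k(\varphi(t))$ increases by $D+\Oo(L/\delta)$ across the core, whose length is $D+\Oo(L)$.
By the mean value theorem, at some instant of the core
\[
\frac{I}{\omega_k(\varphi)}=1+\Oo\!\left(\frac{L}{\delta D}\right)=1+o(\delta^2).
\]
At that instant $I>0$ and $F-k\delta^2=(I^2-\omega_k(\varphi)^2)/2=o(\delta^2)$.
By Lemma~\ref{lem:arc}\,c) the last estimate holds on the whole core. There $I^2\ge2F>0$, so $I$
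remains positive.

b) We first show that, on each of the arcs,
\begin{equation}\label{eq:fast}
\cos\varphi\ge0\quad\Longrightarrow\quad|I|\ge\sqrt\delta .
\end{equation}
If this fails at a time $t$, then $F(t)<-\delta/2$. Within distance $L$ of $t$ we have
$|I|\le\sqrt\delta+\delta L\le2\sqrt\delta$, so by \eqref{eq:dots} and Lemma~\ref{lem:arc}\,b), $F$
varies there by at most $40\delta^{3/2}$. But some point of the core lies within distance $L$ of $t$,
and at that point $F\ge-\delta^2$ by a). This is a contradiction.

At the ends of $\gamma_k$, $k\ge1$, \eqref{eq:fast} gives $|I|\ge\sqrt\delta>\delta L$. So $I$ has
the same sign there as on the core, and it is positive. On $\gamma_0$ we have $\varphi(0)<\varphi_1$,
so the maximum $\varphi_1$ is attained at some $t\in(0,t_1]$, where $I\ge0$. By \eqref{eq:fast},
$I(t)\ge\sqrt\delta$, and this forces $t=t_1$.
\end{proof}

\subsection{Outer dynamics: the Melnikov integral and the corners}

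The equation $\ddot q=\kappa^2\sin q$ has the separatrix $q_0(\tau)=4\arctan e^{\kappa\tau}$, with
$q_0(0)=\pi$, $\dot q_0(0)=2\kappa$ and $w_0(\tau):=1-\cos q_0(\tau)=2/\cosh^2\kappa\tau$.
Since $w_0$ is even, the classical Fourier transform of $1/\cosh^2$ gives
\begin{equation}\label{eq:A}
\int_{-\infty}^{\infty}w_0(\tau)\sin(x+I\tau)\,d\tau=A(I)\sin x,\qquad
A(I)=\frac{2\pi I}{\kappa^2\sinh\bigl(\pi I/(2\kappa)\bigr)},\quad A(0)=\frac4\kappa .
\end{equation}
All we need about $A$ is that it has a positive lower bound when $I$ is bounded and
$1/2\le\kappa^2\le3/2$.

\begin{proposition}\label{prop:jumps}
For a broken orbit and $1\le k\le N$, put $\bar I=(I(t_k^+)+I(t_k^-))/2$. Then
\begin{align}
[I]_k&=-\delta\bigl(A(\bar I)\sin\varphi_k+o(1)\bigr),\label{eq:jumpI}\\
[\dot q^2/2]_k&=a\bar I\,[I]_k-\delta\bigl(bA(1)\sin t_k+o(1)\bigr).\label{eq:jumpq}
\end{align}
\end{proposition}

\begin{proof}
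We work on the window $t=t_k+\tau$, $|\tau|\le L$, whose ends lie in the cores of $\gamma_{k-1}$ and
$\gamma_k$. By Lemmas~\ref{lem:levels}\,a) and~\ref{lem:arc}\,b), the values of $F$ at the two ends
differ by $\Oo(\delta^2)$, and so do those of $E$. The functions $\varphi$ and $w$ have no jump at
$t_k$. Integrating \eqref{eq:dots} on both sides of $t_k$, we therefore get
\begin{align}
\bar I\,[I]_k=[F]_k&=-\delta\int_{-L}^{L}I\,w\sin\varphi\,d\tau+\Oo(\delta^2),\label{eq:intF}\\
[\dot q^2/2]_k-a\bar I\,[I]_k=[E]_k&=-\delta\, b\int_{-L}^{L}w\sin t\,d\tau+\Oo(\delta^2).\label{eq:intE}
\end{align}

By Lemma~\ref{lem:levels}\,b), $\bar I\ge\sqrt\delta$ and $0<I(t_k^\pm)\le2\bar I$. So
$|I|\le2\bar I+\delta L\le3\bar I$ on the window, and \eqref{eq:intF} shows that
$[I]_k=\Oo(\delta)$. Consequently, on the window,
\[
I=\bar I+\Oo(\delta L)=\bar I\,(1+o(1)),\qquad
\varphi=\varphi_k+\bar I\tau+\Oo(\delta L^2)=\varphi_k+\bar I\tau+o(1).
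\]

By Lemma~\ref{lem:arc}\,a), $\dot q(t_k^\pm)=2\kappa+\Oo(\delta)$. On each side of $t_k$ we have
$\ddot q=\kappa^2\sin q+\Oo(\delta)$, so Gr\"onwall's inequality gives
$q=q_0(\tau)+\Oo(\delta e^{2|\tau|})$ modulo $2\pi$. Together with Lemma~\ref{lem:arc}\,b), this
yields
\[
\int_{-L}^{L}|w-w_0|\,d\tau
=\Oo\left(\int_{-\infty}^\infty\min\bigl\{\delta e^{2|\tau|},e^{-|\tau|/2}\bigr\}\,d\tau\right)=o(1).
\]
By \eqref{eq:A}, the integrals in \eqref{eq:intF} and \eqref{eq:intE} are thus
$\bar I\,(A(\bar I)\sin\varphi_k+o(1))$ and $A(1)\sin t_k+o(1)$. This proves \eqref{eq:jumpq}.
Dividing \eqref{eq:intF} by $\bar I\ge\sqrt\delta$ we obtain \eqref{eq:jumpI}.
\end{proof}

\section{Arnold diffusion}\label{sec:diffusion}

\subsection{A topological lemma}

We use Brouwer's theorem in the following well-known form, which is the Hartman--Stampacchia lemma
\cite{HS} for a box.

\begin{lemma}\label{lem:box}
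Let $Q=\prod_{i=1}^n[x_i^-,x_i^+]$ and let $f:Q\to\mathbb{R}^n$ be continuous. There is a point
$x\in Q$ such that, for every $i$,
\[
f_i(x)>0\ \Longrightarrow\ x_i=x_i^-,\qquad\qquad f_i(x)<0\ \Longrightarrow\ x_i=x_i^+ .
\]
\end{lemma}

\begin{proof}
Let $\Pi:\mathbb{R}^n\to Q$ replace each coordinate by the nearest point of $[x_i^-,x_i^+]$, and take
a fixed point of the continuous map $x\mapsto\Pi(x-f(x))$ of $Q$ into itself.
\end{proof}

Hence $f_i(x)=0$ as soon as the coordinate $x_i$ passes the following \emph{sign test}:
\[
x_i=x_i^-\ \Longrightarrow\ f_i(x)\le0,\qquad\qquad x_i=x_i^+\ \Longrightarrow\ f_i(x)\ge0 .
\]
The test concerns only the point $x$ given by the lemma. In checking it for one coordinate, we may
therefore use the equations $f_j(x)=0$ already obtained for other coordinates.

\subsection{Global instability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the \emph{truncated} system, obtained from \eqref{eq:sys} by replacing $\sin q$ by $0$ for
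$|q|\ge\pi$. It is Lipschitz, it satisfies \eqref{eq:rev}, and its accelerations are bounded by $2$.
Fix $t_{N+1}=(N+1)D$ and $\varphi_{N+1}=\Phi_{N+1}$. Given values of the unknowns in the table below,
let $\gamma_0$ on $[-t_1,t_1]$ and $\gamma_k$ on $[t_k,t_{k+1}]$, $1\le k\le N$, be the solutions of
the truncated system with
\[
\gamma_0:\ (q,\dot q,\varphi,I)(0)=(0,v_0,\lambda,0),\qquad\quad
\gamma_k:\ (q,\dot q,\varphi,I)(t_k)=(-\pi,v_k,\varphi_k,I_k).
\]
To each unknown we attach a residual, which is a continuous function of all the unknowns.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Unknown & Range & Residual\\ \midrule
$v_k\quad(0\le k\le N)$ & $[-R,R]$ & $q(t_{k+1}^-)-\pi$\\
$I_k\quad(1\le k\le N)$ & $[-R,R]$ & $\varphi(t_{k+1}^-)-\varphi_{k+1}$\\
$\lambda$ & $[-\pi,-\pi+\delta]$ & $\max_{[0,t_1]}\varphi-\varphi_1$\quad(on $\gamma_0$)\\
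$\varphi_k\quad(1\le k\le N)$ & $[\Phi_k-\pi/2,\Phi_k+\pi/2]$ & $-[I]_k$\\
$t_k\quad(1\le k\le N)$ & $[kD-\pi/2,kD+\pi/2]$ & $-b\,[\dot q^2/2]_k$\\
\bottomrule
\end{tabular}
\end{center}
The accelerations are bounded and the flight times lie in $[D-\pi,D+\pi]$. We can therefore choose
$R$ so large that each residual in the first two rows has the sign $\pm$ whenever its unknown equals
$\pm R$. We take the point given by Lemma~\ref{lem:box} and go down the table.

\medskip\noindent\emph{The unknowns $v_k$ and $I_k$.}
They pass the sign test by the choice of $R$, so their residuals vanish. Thus $q$ goes from $-\pi$ to
$\pi$ on every $\gamma_k$, where for $k=0$ we use \eqref{eq:rev}. In the truncated system
$q\ddot q\ge0$, so $q^2$ is convex. It equals $\pi^2$ at both ends and vanishes in between. Hence
$|q|\le\pi$ and $q$ is nondecreasing. The truncation is thus never active, and every $\gamma_k$ is an
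arc of \eqref{eq:sys}.

\medskip\noindent\emph{The unknown $\lambda$.}
If $\lambda=-\pi$, then $\varphi\equiv-\pi$ on $\gamma_0$ and the residual is negative.
If $\lambda=-\pi+\delta$, the residual is positive by \eqref{eq:D}, because
$0\le v_0\le\pi/t_1\le2\pi/D$ by Lemma~\ref{lem:arc}\,a). So this residual vanishes, and
$\gamma_0,\dots,\gamma_N$ is a broken orbit.

\medskip\noindent\emph{The unknowns $\varphi_k$.}
If $\varphi_k=\Phi_k\pm\pi/2$, then by \eqref{eq:jumpI} the residual is
$\delta(\pm A(\bar I)+o(1))$. Since $\bar I=\Oo(1)$, it has the sign $\pm$ for small $\delta$.
Hence $[I]_k=0$ for all $k$.

\medskip\noindent\emph{The unknowns $t_k$.}
If $t_k=kD\pm\pi/2$, then by \eqref{eq:jumpq} and $[I]_k=0$ the residual is
$\delta(\pm b^2A(1)+o(1))$. Since $b\ne0$, it has the sign $\pm$ for small $\delta$.
Hence $[\dot q^2]_k=0$, and $[\dot q]_k=0$ because $\dot q\ge0$ on arcs.

\medskip
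After adding $2\pi k$ to $q$ on $\gamma_k$, the arcs join into one solution of \eqref{eq:sys} with
$q(0)=I(0)=0$. Choose $t^*\in2\pi\mathbb{N}$ in the core of $\gamma_N$.
By Lemma~\ref{lem:levels}\,a), $I(t^*)>0$ and
\[
I(t^*)^2\ge2F(t^*)\ge2(N-1)\delta^2\ge(I^*)^2 .
\]
By \eqref{eq:rev}, the same solution satisfies $I(-t^*)=-I(t^*)\le-I^*$. The system is
$2\pi$-periodic in time, so moving the origin of time to $-t^*$ gives the required trajectory, with
$T=2t^*$.
\end{proof}

\end{document}
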